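\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[HKT structures from quaternionic representations]{HKT structures from quaternionic representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barberis and Fino: the semidirect product of a hyper-Hermitian Lie group $G$ with a quaternionic representation is HKT exactly when $G$ is HKT and the representation is unitary, and it is then strong, weak, hyper-K\"ahler or balanced exactly when $G$ is. One evaluation of the HKT identity gives unitarity. Everything else holds because the group is then isomorphic, as a hyper-Hermitian manifold, to the direct product $G\times\HH^q$.

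The same argument determines when the semidirect product admits any compatible left-invariant HKT metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\{J_\alpha\},g)$ be a hyper-Hermitian manifold, so that $J_1,J_2,J_3$ are $g$-orthogonal complex structures with $J_1J_2=-J_2J_1=J_3$. Following Howe and Papadopoulos \cite{HP}, one calls $M$ {\em hyper-K\"ahler with torsion (HKT)} when $g$ and the three complex structures are parallel for a connection with totally skew-symmetric torsion. By \cite{GP}, this happens precisely when the K\"ahler forms satisfy
\[
J_1d\omega_1=J_2d\omega_2=J_3d\omega_3 .
\]

Verbitsky \cite[Theorem 7.2]{Ve} used a potential to show that the total space of a hyperholomorphic bundle with holonomy in $Sp(q)$ over an HKT manifold is HKT. Barberis and Fino \cite{BF} treated the left-invariant situation. To a hyper-Hermitian Lie group $G$ and a representation $\pi:G\to GL(q,\HH)$ they attached a hyper-Hermitian structure on $T_\pi G=G\ltimes_\pi\HH^q$. Their main theorem says when this structure is HKT, and when it is strong, weak, hyper-K\"ahler or balanced. The construction has since been applied to quaternionic balanced and quaternionic Gauduchon metrics \cite{FG} and to strong HKT metrics with closed Lee form \cite{BFGV}.

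The proof in \cite{BF} is written for the representation given by a flat connection $D$ on the Lie algebra of $G$. Integrability is taken from \cite{BD}. The HKT criterion of \cite{DF} is expanded on three arbitrary vectors and turned into the symmetry of the operators $D_{J_\alpha X}J_\alpha-D_{J_\beta X}J_\beta$. This is rewritten as a system of identities for $Dg$, which is solved by permuting the complex structures and taking adjoints. The Obata connection and the Bismut connection are then computed in order to deal with the four special classes.

In this note we prove the whole theorem (Theorem \ref{main} and Corollary \ref{algebra}) from two observations. First, $\omega_2$ vanishes on every $J_1$-complex line. As a result, on a triple $(J_1X,v,J_1v)$ with $v\in\HH^q$ one side of $J_1d\omega_1=J_2d\omega_2$ is zero, while the other is the rate at which $X$ changes $|v|^2$. So $\pi$ has to be unitary. Second, for unitary $\pi$ the hyper-Hermitian manifold $T_\pi G$ is just $G\times\HH^q$. There is no system to solve and no connection to compute, and integrability needs no calculation. The first observation also applies to metrics for which the two factors are not orthogonal, and this gives an existence criterion (Corollary \ref{existence}).

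The idea behind the second observation is classical. Twisting a group law by isometries leaves the metric unchanged, as in the flat groups of \cite{Mi} and in modifications of Hermitian Lie algebras (see \cite{CH}). Brienza, Fino and Grantcharov \cite[\S3.2]{BFG} used it, after quoting the theorem of \cite{BF}, to see that the strong examples given there are Bismut flat. It is also well known that products of HKT manifolds are HKT; see for instance \cite[\S3.1]{OPS}. The closest precedent that we know for the first observation is the proof by Andrada and Barberis of \cite[Proposition 4.1]{AB} (see also \cite[Theorem 23]{LT}). They obtain skew-symmetry from triples on which one side of the HKT identity vanishes. In their case it vanishes because the Lie algebra is almost abelian and the relevant brackets are zero. Taking the last two vectors in a complex line has the same effect for every Lie algebra and every representation.

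\section{Preliminaries}

On a hyper-Hermitian manifold $(M,\{J_\alpha\},g)$ we set
\[
\omega_\alpha(X,Y)=g(J_\alpha X,Y),\qquad
c_\alpha(X,Y,Z)=d\omega_\alpha(J_\alpha X,J_\alpha Y,J_\alpha Z).
\]
Each $J_\alpha$ is orthogonal and skew-symmetric, so for every tangent vector $u$
\begin{equation}\label{line}
\omega_1(u,J_1u)=|u|^2,\qquad \omega_2(u,J_1u)=-g(J_3u,u)=0 .
\end{equation}

We use the standard description of HKT geometry by these forms. The $3$-form $c_\alpha$ is the torsion of the Bismut connection of $(J_\alpha,g)$, and $M$ is HKT if and only if $c_1=c_2=c_3$ \cite{GP}. Call the common value $c$. The HKT structure is {\em strong} if $dc=0$, {\em weak} if $dc\neq0$, and {\em hyper-K\"ahler} if $c=0$. It is {\em balanced} if its Lee form $\theta$ is zero. In an orthonormal frame $\{e_r\}$ this form is the trace (see \cite{IP})
\begin{equation}\label{lee}
\theta(X)=-\frac12\sum_r c(J_1X,e_r,J_1e_r).
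\end{equation}

Left-invariant tensors on a Lie group are identified with their values at the identity, and the same terminology is used for Lie algebras. For a left-invariant $2$-form,
\begin{equation}\label{d}
d\omega(X,Y,Z)=-\omega([X,Y],Z)-\omega([Y,Z],X)-\omega([Z,X],Y).
\end{equation}

We give $\HH^q$ its Euclidean metric and write $J_1,J_2,J_3$ also for left multiplication by $i,j,k$. The group $GL(q,\HH)$ consists of the real linear automorphisms of $\HH^q$ that commute with each $J_\alpha$, and $Sp(q)$ is the subgroup of orthogonal ones.

\section{HKT structures on semidirect products}

Let $G$ be a connected Lie group with Lie algebra $\g$, carrying a left-invariant hyper-Hermitian structure $(\{J_\alpha\},g)$. Let $\pi:G\to GL(q,\HH)$ be a representation with differential $\rho$. The group $T_\pi G$ is the manifold $G\times\HH^q$ with multiplication
\begin{equation}\label{law}
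(a,u)(b,v)=(ab,\;u+\pi(a)v).
\end{equation}
Its Lie algebra $T_\rho\,\g$ is the sum of the subalgebra $\g$ and the abelian ideal $\HH^q$, with $[X,v]=\rho(X)v$. Let $\tilde J_\alpha$ and $\tilde g$ be the left-invariant tensors on $T_\pi G$ which agree at the identity with the product hyper-Hermitian structure of $G\times\HH^q$. The associated forms will also carry a tilde.

By \eqref{law}, a left translation of $T_\pi G$ acts separately on the two factors: on $G$ by a left translation, and on $\HH^q$ by an affine map with linear part $\pi(a)$. It therefore preserves the product hypercomplex structure. Hence $\{\tilde J_\alpha\}$ equals the product structure everywhere, and in particular it is integrable.

The following is \cite[Theorem 3.3]{BF}.

\begin{teo}\label{main}
The hyper-Hermitian manifold $(T_\pi G,\{\tilde J_\alpha\},\tilde g)$ is HKT if and only if $(G,\{J_\alpha\},g)$ is HKT and $\pi(G)\subset Sp(q)$. In that case, each of the properties strong, weak, hyper-K\"ahler and balanced holds for $T_\pi G$ if and only if it holds for $G$.
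\end{teo}

\begin{proof}
Suppose first that $T_\pi G$ is HKT. For $X\in\g$ and $v\in\HH^q$ put $v_t=e^{t\rho(X)}v$. Since $\HH^q$ is abelian and $\rho(X)$ commutes with $J_1$, formula \eqref{d} reads
\begin{align*}
d\tilde\omega_\alpha(X,v,J_1v)
&=-\tilde\omega_\alpha(\rho(X)v,J_1v)-\tilde\omega_\alpha(v,J_1\rho(X)v)\\
&=-\frac{d}{dt}\Big|_{t=0}\tilde\omega_\alpha(v_t,J_1v_t).
\end{align*}
By \eqref{line}, for all $X$ and $v$ this is $-2\langle\rho(X)v,v\rangle$ if $\alpha=1$ and zero if $\alpha=2$. Thus
\begin{align*}
\tilde c_1(J_1X,v,J_1v)&=-d\tilde\omega_1(X,v,J_1v)=2\langle\rho(X)v,v\rangle,\\
\tilde c_2(J_1X,v,J_1v)&=d\tilde\omega_2(J_3X,J_2v,J_1J_2v)=0 .
\end{align*}
As $\tilde c_1=\tilde c_2$, every $\rho(X)$ is skew-symmetric. Since $G$ is connected, $\pi(G)\subset Sp(q)$.

It remains to compare $T_\pi G$ with $G$ assuming only that $\pi(G)\subset Sp(q)$. The left translations \eqref{law} now preserve the product metric too, so $\tilde g$ is the product metric. Let $p:G\times\HH^q\to G$ be the projection. The K\"ahler forms of $\HH^q$ are closed, so $d\tilde\omega_\alpha=p^*d\omega_\alpha$ and
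\begin{equation}\label{pull}
\tilde c_\alpha=p^*c_\alpha,\qquad \alpha=1,2,3.
\end{equation}
Since $p^*$ is injective, $T_\pi G$ is HKT if and only if $G$ is. In that case $\tilde c=p^*c$ and $d\tilde c=p^*dc$, and \eqref{lee} in a frame adapted to the product gives $\tilde\theta=p^*\theta$. The injectivity of $p^*$ yields the four remaining equivalences.
\end{proof}

We pass to Lie algebras. Any homomorphism $\rho:\g\to\mathfrak{gl}(q,\HH)$ defines $(T_\rho\,\g,\{\tilde J_\alpha\},\tilde g)$ as above. If $\dim\g=4n$, a quaternionic orthonormal basis identifies $\g$ with $\HH^n$. A flat connection $D$ on $\g$ with $DJ_\alpha=0$ is then a homomorphism $D:\g\to\mathfrak{gl}(n,\HH)$, and $T_D\,\g$ is called the {\em tangent Lie algebra}. The next statement contains Theorem 3.2 and Proposition 3.1 of \cite{BF}.

\begin{corol}\label{algebra}
Let $\g$ be a hyper-Hermitian Lie algebra and $\rho:\g\to\mathfrak{gl}(q,\HH)$ a homomorphism. Then $T_\rho\,\g$ is HKT if and only if $\g$ is HKT and $\rho(\g)\subset\mathfrak{sp}(q)$. In that case each of the properties strong, weak, hyper-K\"ahler and balanced holds for both Lie algebras or for neither. In particular, $T_D\,\g$ is HKT if and only if $\g$ is HKT and $Dg=0$.
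\end{corol}

\begin{proof}
Integrate $\rho$ to the simply connected group of $\g$ and apply Theorem \ref{main}. The condition $Dg=0$ says that each $D_X$ is skew-symmetric.
\end{proof}

\begin{remark}
The passage to the group can be avoided. The first half of the proof already takes place in $T_\rho\,\g$. For the second half, write $\tilde\omega_\alpha=p^*\omega_\alpha+\eta_\alpha$, where $\eta_\alpha$ is the K\"ahler form of $\HH^q$ extended by zero. By \eqref{d}, the only component of $d\eta_\alpha$ that can be non-zero is
\[
d\eta_\alpha(X,v,w)=-\eta_\alpha(\rho(X)v,w)-\eta_\alpha(v,\rho(X)w),
\]
and it vanishes when $\rho(X)\in\mathfrak{sp}(q)$. As $p$ is a homomorphism, \eqref{pull} follows.
\end{remark}

\begin{remark}
On $T_D\,\g$ we have $\tilde J_\alpha(X_1,X_2)=(J_\alpha X_1,J_\alpha X_2)$. This is the structure defined in \cite{BF} for general $\rho$ and used in the proofs there. Formula (7) of the arXiv version has $\tilde J_2(X_1,X_2)=(J_2X_2,J_2X_1)$ instead, which we read as a misprint. The Nijenhuis tensor of that operator on $(X,0),(Y,0)$ is, up to sign, $(0,J_2(D_XY-D_YX-[X,Y]))$, so it is not a complex structure when $D$ has torsion.
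\end{remark}

\section{Existence of left-invariant HKT metrics}

Theorem \ref{main} concerns the particular metric $\tilde g$. Its proof shows that, as far as existence is concerned, nothing is gained from left-invariant metrics for which $\g$ and $\HH^q$ are not orthogonal.

\begin{corol}\label{existence}
Let $G$ be a connected Lie group with a left-invariant hypercomplex structure $\{J_\alpha\}$, and let $\pi:G\to GL(q,\HH)$ be a representation. Then $(T_\pi G,\{\tilde J_\alpha\})$ admits a left-invariant HKT metric if and only if $(G,\{J_\alpha\})$ admits one and $\pi(G)$ is conjugate in $GL(q,\HH)$ to a subgroup of $Sp(q)$. The same holds with ``strong HKT'' or ``hyper-K\"ahler'' in place of ``HKT''.
\end{corol}

\begin{proof}
Let $h$ be a left-invariant HKT metric on $T_\pi G$. The first half of the proof of Theorem \ref{main} uses only \eqref{line} and \eqref{d}, so it applies to $h$ and shows that $\pi(G)$ preserves $h|_{\HH^q}$. A quaternionic orthonormal basis for this inner product gives the conjugation. The subgroup $G\times\{0\}$ is a hypercomplex submanifold, so the forms $c_\alpha$ of $h|_G$ are the restrictions of those of $h$. Hence $h|_G$ is HKT, and it is strong or hyper-K\"ahler whenever $h$ is.

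Conversely, suppose that $\pi'=A\pi A^{-1}$ takes values in $Sp(q)$ for some $A\in GL(q,\HH)$. The map $(a,v)\mapsto(a,Av)$ is an isomorphism $T_\pi G\to T_{\pi'}G$ preserving the hypercomplex structures, and Theorem \ref{main} applies to $\pi'$.
\end{proof}

\begin{example}
Take $G=\HH^*\cong\R\times Sp(1)$ with its standard left-invariant strong HKT structure \cite{GP}. For $s\in\R$ let it act on $\HH$ by $\pi_s(a)v=|a|^s\,va^{-1}$. The representation $\pi_1$ is unitary, and we recover the $8$-dimensional strong HKT group of \cite[\S5]{BF}. For $s\ne1$ the image of $\pi_s$ is unbounded, so by Corollary \ref{existence} no left-invariant metric on $(T_{\pi_s}G,\{\tilde J_\alpha\})$ is HKT. Yet the underlying hypercomplex manifold is $\HH^*\times\HH$ for every $s$, and its product metric is strong HKT. Left-invariance therefore cannot be dropped from the corollary.
\end{example}

\end{document}
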